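\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hG}{\hat G}
\newcommand{\hphi}{\hat\phi}
\newcommand{\hlam}{\hat\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\sc Minimax Rates for Functional Bayes Classifiers\\ with Unknown Eigenfunctions}\\[1ex]
Claude. Autonomous unpublished manuscript\\[3ex]
{\bf ABSTRACT}
\end{center}

\noindent If the projection scores of a random curve are independent within each of two groups, the Bayes classifier thresholds a sum of one-dimensional log density ratios. Estimated versions of this rule are consistent under regularity conditions, but the available optimal rates assume that the projection basis is given. We determine the minimax excess risk, up to constant factors, when the eigenfunctions are unknown and infinitely many non-Gaussian scores carry information. The rate depends on the smoothness of the density ratios, the decay of the group differences, the clustering of the eigenvalues and the separation of the groups. Repeated eigenvalues are allowed. Under the customary eigenvalue spacing there is a phase transition: estimating the eigenfunctions is free when the group differences decay at least as fast as $1/j$, and otherwise it slows the rate by a power of the sample size. One classifier attains all of these rates without knowing any of the parameters. It is also consistent with no regularity conditions at all, and it achieves perfect classification whenever the Bayes rule does.

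\medskip
\noindent{\it Key words and phrases:} Density ratio, eigenvalue spacing, excess risk, functional classification, functional principal component, minimax rate.

\noindent{\bf AMS Subject Classification:} 62H30, 62C20, 62R10

\section{Introduction}

The task in functional classification is to predict a group label from a random curve. This can be done consistently without structural assumptions (Biau et al., 2005), but under smoothness alone the optimal rates are logarithmic (Meister, 2016). Dai, M\"uller and Yao (2017) proposed a structure that avoids this difficulty. They assume that the two groups share their eigenfunctions and that the projection scores are independent, so that the likelihood ratio is a product of one-dimensional density ratios. Their main theorem requires smooth paths, moments of all orders, regular densities and distinct eigenvalues. It states that, outside an event of probability $\epsilon$, a kernel estimate based on $J(n,\epsilon)$ scores classifies asymptotically as well as the true rule based on these scores. The sequence $J(n,\epsilon)$ depends on the unknown distribution, and no rate is obtained. Huang and Ruppert (2023) extended this approach to copula models.

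Optimal rates have since been studied for a known basis. Gadat et al.\ (2020) found the rate in the Gaussian white noise model up to logarithms, and showed that it accelerates when the groups are separated. Wang et al.\ (2021) considered Gaussian processes with given eigenfunctions. For non-Gaussian data, Wang et al.\ (2022) allow finitely many effective scores, and Wang et al.\ (2026) allow infinitely many, with smoothness increasing in the index. Both obtain rates up to logarithms. Their scores may be dependent, but are again taken on a given basis. Separately, much is known about the estimation of eigenfunctions (Hall and Horowitz, 2007; Jirak and Wahl, 2020; Wahl, 2022; Yan and Yao, 2026). To our knowledge, it has remained open what this estimation costs in classification.

We answer this question in the model of Dai et al.\ (2017). Suppose that the $j$th log density ratio has smoothness $s\ge2$ and size $j^{-\nu-1/2}$, that the $j$th eigenvalue lies in a cluster of at most about $j^\kappa$ eigenvalues, and that the groups have separation $\delta\ge0$. Then the minimax excess risk is of exact order
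\begin{equation}\label{rate}
\min\Big(r_n,\frac{r_n^2}{\delta}\Big),\qquad r_n=n^{-\sigma/(2\sigma+1)},\qquad \sigma=\min\Big(s,\frac{\nu}{1+\rho}\Big),\qquad \rho=\max\Big(\kappa,\frac12-\nu\Big),
\end{equation}
except that $r_n$ has an additional factor $(\log n)^{1/2}$ when $\kappa=0$ and $\nu=s$. This holds for all $\nu>0$, $\kappa\in[0,1]$ and $\delta\in[0,1]$. With known eigenfunctions, $\rho$ would be replaced by $0$.

Our classifier has the additive form of the Bayes rule, but it is not the kernel classifier of Dai et al.\ (2017). It uses the sample covariance only to place each eigenfunction in a narrow window of the empirical spectrum, and it lets the labels determine the direction within that window. It is defined by a finite but exponentially large search, so we make no computational claims. We consider fully observed curves only, and rates for $s<2$ are not addressed.

The model is described in Section~\ref{s:model} and the classifier in Section~\ref{s:est}. Section~\ref{s:theory} contains the results, and the appendix contains the proofs.

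\section{Functional Bayes Classifiers}\label{s:model}

We observe $n$ independent copies of $(X,Y)$, where $X\in L^2(\mathcal T)$, $E\|X\|^2<\infty$, $Y\in\{0,1\}$ and $\pi_k=P(Y=k)>0$. Let $P_k$, $E_k$ and $\Var_k$ refer to the law of $X$ given $Y=k$. The following assumption combines conditions (A1) and (A2) of Dai et al.\ (2017).
\begin{itemize}
\item[(A)] There is an orthonormal basis $\{\phi_j\}$ of $L^2(\mathcal T)$ such that, under each of $P_0$ and $P_1$, the scores $\ip{X}{\phi_j}$ are independent and have densities.
\end{itemize}
Let $\mu$ and $G$ be the mean and the covariance operator of $P_0$. Then $G\phi_j=\lambda_j\phi_j$, and we label the basis so that $\lambda_1\ge\lambda_2\ge\dots>0$. Put $\zeta_j=\ip{X-\mu}{\phi_j}/\lambda_j^{1/2}$, let $g_{jk}$ be the density of $\zeta_j$ under $P_k$, and let $\ell_j=\log(g_{j1}/g_{j0})$. By martingale convergence, the log odds of $\eta=P(Y=1\mid X)$ are
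\[
Q=\log\frac{\pi_1}{\pi_0}+\sum_{j\ge1}\ell_j(\zeta_j)\in[-\infty,\infty].
\]
The Bayes classifier is $\one\{Q>0\}$. A classifier $\mathsf C$ has excess misclassification risk
\[
\cE(\mathsf C)=E\big[|2\eta-1|\,\one\{\mathsf C(X)\ne\one\{Q>0\}\}\big],
\]
where the training sample is held fixed. For a real function $F$ we write $\cE(F)$ for $\cE(\one\{F>0\})$.

For $s\ge2$, with integer part $\lfloor s\rfloor$, we measure smoothness by
\[
\|f\|_s=|f(0)|+|f'(0)|+\sum_{i=2}^{\lfloor s\rfloor}\|f^{(i)}\|_\infty+\sup_{u\ne v}\frac{|f^{(\lfloor s\rfloor)}(u)-f^{(\lfloor s\rfloor)}(v)|}{|u-v|^{s-\lfloor s\rfloor}} .
\]
This norm permits quadratic growth and so accommodates Gaussian scores. Let $\mathcal B_s$ be its unit ball.

\section{Estimation}\label{s:est}

Split the sample into $\cD_1$, of size $\lfloor n/2\rfloor$, and the remainder $\cD_2$. Take $3N$ curves $X^0_1,\dots,X^0_{3N}$ of group $0$ from $\cD_1$, with $N$ as large as possible. Let $\hat\mu$ be the mean of the last $N$ of them, and put
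\[
Z_i=(X^0_{2i}-X^0_{2i-1})/\sqrt2,\qquad \hG=\frac1N\sum_{i=1}^NZ_i\otimes Z_i .
\]
Differencing makes the scores of $Z_i$ symmetric, which will be useful. Let $(\hlam_l,\hphi_l)$ be the ordered eigenpairs of $\hG$. A \emph{window} is a nonempty set $W$ of consecutive indices with $0<\max_{l\in W}\hlam_l\le\frac32\min_{l\in W}\hlam_l$.

We use two kinds of nets. Let $\cN(s,\varepsilon)\subset\mathcal B_s$ be a smallest set such that every $f\in\mathcal B_s$ satisfies $|f(u)-\tilde f(u)|\le\varepsilon(1+|u|)^{s+3}$ for all $u$, for some $\tilde f\in\cN(s,\varepsilon)$. Then
\begin{equation}\label{entropy}
\log|\cN(s,\varepsilon)|\le C\varepsilon^{-1/s},\qquad 0<\varepsilon\le1,
\end{equation}
with $C$ uniform over bounded sets of $s$. Indeed, on $[i,i+1]$ the members of $\mathcal B_s$ have H\"older norm at most $C(1+|i|)^2$. By the entropy bound of Kolmogorov and Tikhomirov (1961) for H\"older balls, this interval contributes at most $C\varepsilon^{-1/s}(1+|i|)^{-1-1/s}$, and we sum over $i$ as in van der Vaart (1994). Next, for each matrix format with $d$ entries and each $\varepsilon'\le1$, fix an $\varepsilon'$-net in operator norm of the ball $\{\|A\|_\op\le2\}$. By comparison of volumes it can be chosen inside the ball, with at most $(5/\varepsilon')^d$ points.

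Let $p$ be a power of two. A \emph{block of level $p$} is a function
\begin{equation}\label{block}
F_p(x)=\sum_{b=1}^m\sum_{i=1}^{p_b}f_{bi}\big(\ip{x-\hat\mu}{\psi_{bi}}\big),\qquad \psi_{bi}=\sum_{l\in W_b}(A_b)_{il}\,\hphi_l/\hlam_l^{1/2},
\end{equation}
specified by the following choices.
\begin{itemize}
\item An integer $D\le p\log n$, a smoothness $s'=2+i/\lceil\log n\rceil$ with $0\le i\le\lceil\log n\rceil^2$, and integer powers of two $a,\varepsilon,\varepsilon'\ge1/n$ with $a\le p^{-1/2}\log n$ and $\varepsilon,\varepsilon'\le1$.
\item An unordered family of windows $W_1,\dots,W_m\subset\{1,\dots,D\}$ covering no index more than three times, and positive integers $p_b$ with $\sum_bp_b\le p$.
\item Matrices $A_b$ of size $p_b\times|W_b|$ from the $\varepsilon'$-nets, and functions $f_{bi}\in a\,\cN(s',\varepsilon)$.
\end{itemize}
The complexity of the block is
\[
\Gamma(F_p)=4(D+p)+\log(5/\varepsilon')\sum_bp_b|W_b|+p\log|\cN(s',\varepsilon)|.
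\]
A \emph{candidate} is a sum $F=F_0+\sum_{p<J}F_p$ over $p=1,2,4,\dots$, where $J\le n/\log^2n$ is a power of two and $F_0\in n^{-1}\mathbb Z\cap[-n,n]$ is an intercept. Put $\Gamma(F)=\sum_p\Gamma(F_p)$. The proposed classifier is $\one\{\hat Q>0\}$, where $\hat Q$ minimizes
\begin{equation}\label{crit}
\sum_{i\in\cD_2}\log\big(1+e^{-(2Y_i-1)F(X_i)}\big)+2\Gamma(F)
\end{equation}
over all candidates. No feature of the distribution enters this definition.

\section{Theoretical Results}\label{s:theory}

The first result concerns consistency. Compared with Theorem~1 of Dai et al.\ (2017), it needs none of their conditions (B1)--(B5), no exceptional event, and no distribution-dependent truncation level.

\begin{Theorem}\label{t:cons}
Under (A), $E\,\cE(\hat Q)\to0$ as $n\to\infty$. In particular, the misclassification rate of $\one\{\hat Q>0\}$ tends to zero if and only if $\prod_j\int(g_{j0}g_{j1})^{1/2}=0$.
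\end{Theorem}

The product criterion is that of Kakutani (1948) for mutual singularity. Perfect classification was introduced by Delaigle and Hall (2012), and its link with singularity is discussed by Berrendero et al.\ (2018).

For rates, fix $s\ge2$, $\nu>0$, $\kappa\in[0,1]$ and $L\ge2$, and write $\beta=\nu+1/2$. We impose the following conditions for all $j\ge1$ and $k=0,1$.
\begin{itemize}
\item[(R1)] $\pi_k\ge1/L$ and $E_k|\zeta_j|^{2s+6}\le L$.
\item[(R2)] $g_{j1}=e^{\ell_j}g_{j0}$, where $\|\ell_j\|_s\le Lj^{-\beta}$.
\item[(R3)] $\sum_{l>j}\lambda_l\le Lj\lambda_j$, and $\#\{l:|\lambda_l-\lambda_j|\le t\lambda_j\}\le L(j^\kappa+tj)$ for $0\le t\le1/2$.
\end{itemize}
Neither the curves nor the individual densities need be smooth. For suitable $L$, condition (R3) holds with $\kappa=0$ under the polynomial spacing of Hall and Horowitz (2007), and also for $\lambda_j=e^{-cj}$. For $\kappa=1$ its second part follows from the first after enlarging $L$. This case therefore involves no spacing condition, and it covers every sequence $\lambda_j\asymp j^{-a}$ with $a>1$.

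Separation of the groups is described by $\delta\in[0,1]$.
\begin{itemize}
\item[(S)] If $\delta>0$, there are sets $I_1,I_2\subset\{j:j\le L\}$ with $\min_{I_1}\lambda_j\ge2\max_{I_2}\lambda_j$ such that each of $V_m=\sum_{j\in I_m}\ell_j(\zeta_j)$, $m=1,2$, has a density bounded by $1/\delta$ under $P_0$ and $P_1$.
\end{itemize}
For example, (S) holds if two such leading scores are Gaussian with standardized mean shifts of at least $\delta$ and unchanged variances. For $\delta=0$ it is void. Let $\mathcal P_\delta$ be the class of distributions satisfying (A), (R1)--(R3) and (S), and let $r_n$ be as in \eqref{rate}, including the logarithmic factor in the exceptional case.

\begin{Theorem}\label{t:up}
There is a constant $C=C(s,\nu,\kappa,L)$ such that, for all large $n$ and all $\delta\in[0,1]$,
\[
\sup_{\mathcal P_\delta}E\,\cE(\hat Q)\le C\min(r_n,r_n^2/\delta).
\]
\end{Theorem}

\begin{Theorem}\label{t:low}
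If $L\ge L_0(s,\nu)$, there is a constant $c=c(s,\nu,\kappa)>0$ such that, for all large $n$, all $\delta\in[0,1]$ and every classifier $\hat{\mathsf C}$ based on the sample,
\[
\sup_{\mathcal P_\delta}E\,\cE(\hat{\mathsf C})\ge c\min(r_n,r_n^2/\delta).
\]
\end{Theorem}

The rate has two sources. Put $M_j=(nj^{-2\beta})^{1/(2s+1)}$ and $\bar r_n^2=n^{-1}\sum_{j:M_j\ge1}M_j$. Then $\bar r_n^2$ is of order $n^{-2s/(2s+1)}$, $n^{-2s/(2s+1)}\log n$ or $n^{-2\nu/(2\nu+1)}$ according as $\nu>s$, $\nu=s$ or $\nu<s$. Hence
\begin{equation}\label{split}
r_n^2\asymp\bar r_n^2+n^{-2\nu/(2\nu+1+\rho)} .
\end{equation}
The first term is the cost of the density ratios. If $\mu$, $\lambda_j$ and $\phi_j$ are known, the minimax rate is $\min(\bar r_n,\bar r_n^2/\delta)$. This follows from the first construction in the proof of Theorem~\ref{t:low}, and from the proof of Theorem~\ref{t:up} with the true scores and $J\asymp n^{1/(2\beta)}$. The second term is the cost of the directions. Near index $J$, the covariance leaves about $J^\rho$ directions unresolved at the required accuracy. The labels must then fit $J^{1+\rho}$ parameters, against a squared truncation bias of $J^{-2\nu}$. The main cases are as follows.
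\begin{center}
\begin{tabular}{ll}
\hline
Setting & Effective smoothness $\sigma$\\ \hline
Known eigenfunctions & $\min(s,\nu)$\\
Unknown, customary spacing ($\kappa=0$), $\nu\ge1/2$ & $\min(s,\nu)$\\
Unknown, customary spacing ($\kappa=0$), $\nu<1/2$ & $2\nu/(3-2\nu)$\\
Unknown, no spacing condition ($\kappa=1$) & $\min(s,\nu/2)$\\ \hline
\end{tabular}
\end{center}
The loss in the third row occurs even when the two groups have the same covariance operator, with known eigenvalues $\lambda_j=j^{-2}$.

Consider Gaussian groups with variance ratios bounded away from $0$ and $\infty$, whose standardized mean differences and relative variance differences are $O(j^{-\beta})$. They satisfy (R2) for every $s$. For a given basis, Wang et al.\ (2021) report the rate $(\log n/n)^{2\nu/(2\nu+1)}$ in our notation. Under (S) with fixed $\delta>0$, a condition they do not impose, Theorem~\ref{t:up} gives $n^{-2\nu/(2\nu+1)}$ with an unknown basis whenever $\kappa=0$ and $\nu\ge1/2$.

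\appendix
\section{Technical Arguments}

We use standard tools in the forms given by Boucheron et al.\ (2013) and Tsybakov (2009). Euclidean norms are written $|\cdot|$, and $\|v\|_G^2=\ip v{Gv}$.

\subsection{Proof of Theorem \ref{t:cons}}

Let $\mathsf p_F(\cdot\mid x)$ be the Bernoulli law with log odds $F(x)$, and define
\[
H^2(F)=E\sum_k\{\mathsf p_F(k\mid X)^{1/2}-\mathsf p_Q(k\mid X)^{1/2}\}^2,\qquad \KL(F)=E\log\frac{\mathsf p_Q(Y\mid X)}{\mathsf p_F(Y\mid X)} .
\]
Hellinger distance dominates total variation, and the first two derivatives of the logistic loss are bounded by $1$ and $1/4$. Therefore
\begin{equation}\label{basic}
\cE(F)\le2H(F),\qquad |\KL(F)-\KL(F')|\le E|F-F'|,\qquad \KL(F)\le E(F-Q)^2/8 .
\end{equation}
The next lemma follows the argument of Barron and Cover (1991).

\begin{Lemma}\label{l:sel}
$E\{H^2(\hat Q)\mid\cD_1\}\le\min_F\{\KL(F)+4\Gamma(F)/n\}+C(\log n)^2/n$, where the minimum is over all candidates.
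\end{Lemma}

\begin{proof}
A family of windows splits into three families of disjoint intervals, so there are at most $27^D$ families. Each admits at most $2^p$ choices of $(p_b)$. Thus $\sum e^{-\Gamma(F_p)}\le1$ for fixed $(p,D,s',a,\varepsilon,\varepsilon')$. There are at most $Cn^2$ such choices per level and at most $\log_2n$ levels. Hence $\Sigma=\sum_Fe^{-\Gamma(F)}$ satisfies $\log\Sigma\le C\log^2n$.

Let $n_2=|\cD_2|$. Given $\cD_1$, the variable
\[
\sum_Fe^{-\Gamma(F)}\{1-H^2(F)/2\}^{-n_2}\prod_{i\in\cD_2}\{\mathsf p_F(Y_i\mid X_i)/\mathsf p_Q(Y_i\mid X_i)\}^{1/2}
\]
has mean $\Sigma$. Keep only the term $F=\hat Q$, take logarithms and apply Jensen's inequality. Since $\hat Q$ minimizes \eqref{crit}, we obtain $n_2E\{H^2(\hat Q)\mid\cD_1\}/2\le\log\Sigma+\Gamma(F)+n_2\KL(F)/2$ for every candidate $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cons}]
Fix $\epsilon>0$ and let $Q_J=\log(\pi_1/\pi_0)+\sum_{j<J}\ell_j(\zeta_j)$. Then $\KL(Q_J)$ is the difference between the conditional entropies of $Y$ given $(\zeta_j)_{j<J}$ and given $X$. By martingale convergence it is less than $\epsilon$ for some power of two $J$.

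Truncate each $\ell_j$, $j<J$, at a large level. We have $E_1(\ell_j)_-\le E_1e^{-\ell_j}\le1$ and likewise $E_0(\ell_j)_+\le1$, so dominated convergence shows that $\KL$ remains below $\epsilon$. By \eqref{basic} we may then replace the truncated functions by smooth compactly supported ones, which lie in $a\mathcal B_2$ for some power of two $a$. These can in turn be replaced by functions $f_j\in a\,\cN(2,\varepsilon)$ for a small fixed $\varepsilon$, because the approximants converge pointwise and are dominated by $Ca(1+u^2)$.

At each level $p<J$, use the sets $W=\{l:\lambda_l=\lambda\}$, where $\lambda$ runs through the distinct values among $\lambda_p,\dots,\lambda_{2p-1}$. By the law of large numbers, $\|\hG-G\|_\op\to0$ and $\hat\mu\to\mu$ in probability. So with probability tending to one these sets are windows, and the matrices $((\hlam_l/\lambda)^{1/2}\ip{\phi_j}{\hphi_l})$, with $p\le j<2p$, $\lambda_j=\lambda$ and $l\in W$, have norm at most $2$. The spectral projections of $\hG$ for these windows converge to those of $G$. Rounding the matrices to the $\varepsilon'$-nets therefore gives directions with
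\[
\|\psi_j-\phi_j/\lambda_j^{1/2}\|\le2\varepsilon'/\lambda_j^{1/2}+o_P(1).
\]
Now $|f_j(u+e)-f_j(u)|\le Ca(1+|u|+|e|)|e|$ and $E\|X\|^2<\infty$. For small fixed $\varepsilon'$ we thus obtain, with probability tending to one, a candidate with $\KL(F)\le2\epsilon$ and bounded $\Gamma(F)$. Lemma~\ref{l:sel} and $H^2\le2$ give $EH^2(\hat Q)\to0$, and \eqref{basic} gives the first claim.

The Bayes risk vanishes exactly when $P_0$ and $P_1$ have Hellinger affinity zero. For product measures this affinity is the stated product (Kakutani, 1948).
\end{proof}

\subsection{Auxiliary Lemmas}

In this subsection and the next, (R1)--(R3) hold, $n$ is large, and $c,C$ denote positive constants depending only on $(s,\nu,\kappa,L)$. We condition on the labels in $\cD_1$ and assume $N\ge n/(10L)$, which fails with probability at most $e^{-cn}$. The standardized scores of the $Z_i$ are independent and symmetric, with unit variance and bounded eighth moments. Put
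\[
d(x)=\tr G(G+x)^{-1},\qquad \hat d(x)=\tr\hG(\hG+x)^{-1},\qquad \Xi_j=(G+\lambda_j)^{-1/2}(\hG-G).
\]
By (R3), $d(\lambda_j)\le Cj$.

\begin{Lemma}\label{l:cov}
(a) There is $c_*>0$ such that, with $j_*=\lfloor c_*N\rfloor$, the event $\Omega=\{G\preceq2\hG+\lambda_{j_*}/2\}$ has probability at least $1-e^{-cN}$. On $\Omega$ we have $G+\lambda_j\preceq2(\hG+\lambda_j)$ and $\hlam_j\ge\lambda_j/4$ for $j\le j_*$, and $\|v\|_G^2\le4\ip v{\hG v}$ for $v$ in the span of $\hphi_1,\dots,\hphi_{j_*}$.

(b) $E\hat d(\lambda_j)^2\le Cj^2$ and $P\{\hat d(\lambda_j)>Cj\}\le C/N$.

(c) $E\|\Xi_j\phi_i\|^2\le C\lambda_ij/N$ and $E\|\Xi_j(G+\lambda_j)^{-1/2}\|_\HS^4\le Cj^4/N^2$.
\end{Lemma}

\begin{proof}
(a) We use truncation, in the spirit of Koltchinskii and Mendelson (2015). Let $x=\lambda_{j_*}/2$ and consider all $v$ with $\ip v{(G+x)v}=1$. Since $E\ip v{Z_1}^4\le C$, there is a constant $A$ with $E\min(\ip v{Z_1}^2,A)\ge\|v\|_G^2-1/4$. By symmetrization and contraction, the supremum over $v$ of the deviation between this expectation and its empirical version has mean at most $C\{Ad(x)/N\}^{1/2}$. This is at most $1/8$ for small $c_*$. By the bounded differences inequality, the supremum is at most $1/4$ with probability at least $1-e^{-cN}$. In that case $\ip v{(\hG+x)v}\ge1/2$ for all these $v$, which is the event $\Omega$. The remaining claims follow from the definition of $\Omega$ and the min-max principle.

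(b) Deleting the first $j$ coordinates and using interlacing gives $\hat d(\lambda_j)\le j+\sum_{l>j}\ip{\phi_l}{\hG\phi_l}/\lambda_j$. The last sum has mean at most $Lj$ and variance at most $Cj/N$.

(c) The first expectation is at most $CN^{-1}\sum_l\lambda_i\lambda_l/(\lambda_l+\lambda_j)$. The second operator is a centered average of $N$ independent copies of $\tilde Z\otimes\tilde Z$, where $\tilde Z=(G+\lambda_j)^{-1/2}Z_1$. Its fourth moment is at most $CN^{-2}E\|\tilde Z\|^8$, and $E\|\tilde Z\|^8\le Cd(\lambda_j)^4$ by Minkowski's inequality.
\end{proof}

The next lemma is the main tool. It places $\phi_j$ in a narrow window without any eigenvalue gap and without logarithmic loss. Localization of this kind was studied by Loukas (2017). The proof uses the leave-one-out resolvent method of random matrix theory, as in Silverstein and Bai (1995).

\begin{Lemma}\label{l:loc}
There is $c_1>0$ with the following property. Let $0<t\le1/16$, $w=j^\kappa+tj$ and $\tau=w/t^2$, and suppose $\tau\le c_1N$. Let $\mathcal C_i=[e^{(i-1)t},e^{(i+2)t})$ for $i\in\mathbb Z$. Then there is a random set $W_j$, either empty or equal to $\{l:\hlam_l\in\mathcal C_i\}$ for some $\mathcal C_i\subset[\lambda_j/2,2\lambda_j]$, such that $u_j=\sum_{l\in W_j}\ip{\phi_j}{\hphi_l}\hphi_l$ satisfies
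\[
E|W_j|\le Cw,\qquad E\,\one_\Omega\|u_j-\phi_j\|_G^2\le C\lambda_j\tau/N .
\]
The choice of $W_j$ depends only on the spectrum of $\hG$ and on its spectral measure at $\phi_j$.
\end{Lemma}

\begin{proof}
Rescale so that $\lambda_j=1$. Call $l$ \emph{near} if $\lambda_l\in[1/8,8]$, and \emph{far} otherwise. By (R3), near indices are at most $Cj$, and an interval of length $t$ contains at most $Cw$ near eigenvalues. We take $c_1\le\min(c_*,1)$, so that $j\le j_*$ and $t^{-2}\le\tau\le N$. Let $\omega_l$ be the spectral measure of $\hG$ at $\phi_l$. For $z=x+\mathrm it$ with $x\in[1/2,2]$, put
\[
m_l=\int(y-z)^{-1}\omega_l(dy),\qquad S_l=\int|y-z|^{-2}\omega_l(dy)=\im m_l/t .
\]

\emph{Step 1: leaving out one score.} Let $v_l\in\mathbb R^N$ contain the $l$th standardized scores of $Z_1,\dots,Z_N$. The matrix $K=N^{-1}\sum_l\lambda_lv_lv_l^\top$ has the same nonzero eigenvalues as $\hG$. Define
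\[
\alpha=1-N^{-1}\tr K(K-z)^{-1},\quad T=\tr K|K-z|^{-2},\quad \bar T=T+\tau,\quad \theta_i=|\lambda_i\alpha-z|^{-2}.
\]
Since $\im\alpha=-tT/N\le0$, we have $\theta_i\le t^{-2}$. A superscript $(l)$ indicates that the $l$th term is omitted from $K$. By interlacing, $|\alpha-\alpha^{(l)}|\le C/(Nt)\le Ct$ and $|T-T^{(l)}|\le Ct^{-2}$. Consequently
\begin{equation}\label{comp}
\bar T\asymp\bar T^{(l)},\qquad \theta_i\asymp\theta_i^{(l)}\quad\text{for near }i.
\end{equation}
The Schur complement formula gives $1/m_l=\lambda_la_l-z$, where
\[
a_l=N^{-1}v_l^\top\{I-K^{(l)}(K^{(l)}-z)^{-1}\}v_l .
\]
With $q_l=\lambda_lN^{-1}v_l^\top K^{(l)}|K^{(l)}-z|^{-2}v_l\ge0$, we have $-\im(1/m_l)=t(1+q_l)$. Therefore $S_l=|m_l|^2(1+q_l)$ and $|m_l|\le1/\{t(1+q_l)\}$.

Let $E^l$ denote expectation over $v_l$ alone. Then $E^la_l=\alpha^{(l)}$ and $E^lq_l=\lambda_lT^{(l)}/N$. The variance bound for quadratic forms gives
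\[
E^l|a_l-\alpha^{(l)}|^2\le CN^{-2}|z|^2\tr|K^{(l)}-z|^{-2}\le C(N+T^{(l)})/N^2 .
\]
For near $l$, the identity $\lambda_l\alpha^{(l)}-z=1/m_l-\lambda_l(a_l-\alpha^{(l)})$ yields
\[
|m_l|^2\le C\theta_l^{(l)}\Big\{1+\frac{|a_l-\alpha^{(l)}|^2}{t^2(1+q_l)^2}\Big\}.
\]
Multiply by $1+q_l$ or by $q_l$ and apply $E^l$. Using $t^{-2}\le\tau\le N$, we find
\begin{equation}\label{cond}
E^lS_l\le C\theta_l^{(l)}(1+\bar T^{(l)}/N),\qquad E^l|m_l|^2q_l\le C\theta_l^{(l)}\bar T^{(l)}/N .
\end{equation}

We also need two bounds that hold for every sample:
\begin{equation}\label{path}
\sum_{l\text{ near}}\theta_l\le C\tau,\qquad t\int_{1/2}^2\theta_j\,dx\le\pi .
\end{equation}
For the first, if $|\alpha|\le1/32$ then each of the at most $Cw/t$ terms is at most $16$. Otherwise $|\lambda_l\alpha-z|\ge\max\{t,|\lambda_l-\operatorname{Re}(z/\alpha)|/32\}$, and we sum over intervals of length $t$. For the second, the function $f(z)=1/\{\alpha(z)-z\}$ maps the upper half-plane into itself, and $zf(z)\to-1$ as $z\to\mathrm i\infty$. It is thus the Stieltjes transform of a probability measure, so $\int_{\mathbb R}\im f(x+\mathrm it)\,dx=\pi$. Finally, $t\theta_j\le\im f$.

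\emph{Step 2: the density of the empirical spectrum.} Write $T=\sum_l\int y|y-z|^{-2}\omega_l(dy)$. For $y\notin[1/4,4]$ the integrand is at most $Cy/(1+y)$. Hence
\begin{equation}\label{Tsplit}
\bar T\le\Phi+4\sum_{l\text{ near}}S_l,\qquad \Phi=\tau+C\hat d(1)+4t^{-2}\sum_{l\text{ far}}\omega_l([1/4,4]),
\end{equation}
and $\Phi$ does not depend on $x$. On $\Omega$ we have, for every $l$,
\begin{equation}\label{far}
\int\frac{(y-\lambda_l)^2}{1+y}\,\omega_l(dy)=\|(\hG+1)^{-1/2}(\hG-G)\phi_l\|^2\le2\|\Xi_j\phi_l\|^2 .
\end{equation}
For far $l$ and $y\in[1/4,4]$, $|y-\lambda_l|\ge c(1+\lambda_l)$. So the last sum in \eqref{Tsplit} is at most $C\|\Xi_j(G+1)^{-1/2}\|_\HS^2$ on $\Omega$, and it is always at most $N$. Since $j\le\tau$ and $j^2/N\le w$, Lemma~\ref{l:cov} gives $E\Phi^2\le C\tau^2$.

Multiply \eqref{Tsplit} by $\theta_j\bar T$. In the $l$th term, use \eqref{comp} to pass to $\theta_j^{(l)}\bar T^{(l)}$, apply \eqref{cond}, and use \eqref{comp} again. With \eqref{path}, this gives
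\[
E\theta_j\bar T^2\le E\theta_j\bar T\Phi+C\tau E\theta_j\bar T+C(\tau/N)E\theta_j\bar T^2 .
\]
The left side is finite because $\theta_j$ and $\bar T$ are bounded. Choose $c_1$ so that $C\tau/N\le1/4$. As $\Phi\ge\tau$, it follows that $E\theta_j\bar T^2\le CE\theta_j\Phi^2$. Integrating over $x$ and using \eqref{path} and $\bar T\ge\tau$, we obtain
\begin{equation}\label{wegner}
t\int_{1/2}^2E\theta_j\bar T^2\,dx\le C\tau^2,\qquad t\int_{1/2}^2E\theta_j\bar T\,dx\le C\tau .
\end{equation}

\emph{Step 3: the window.} Let $I=[3/4,3/2]$. Among the sets $\mathcal C_i$ whose middle part $[e^{it},e^{(i+1)t})$ meets $I$, let $\mathcal C$ be the first of largest $\omega_j$-mass, and put $\xi=1-\omega_j(\mathcal C)$. Then $\mathcal C\subset[1/2,2]$. Set $W_j=\{l:\hlam_l\in\mathcal C\}$ if $\xi\le1/2$, and $W_j=\emptyset$ otherwise.

Every $y\in I$ lies in the middle part of a competing set, and that set contains $[y-t/2,y+t/2]$. Therefore
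\[
\xi\le\omega_j(I^c)+(\omega_j\otimes\omega_j)\{(y,y'):y\in I,\ |y-y'|\ge t/2\}.
\]
On the other hand,
\[
|m_j|^2q_j=S_j-|m_j|^2=\frac12\iint\frac{(y-y')^2}{|y-z|^2|y'-z|^2}\,\omega_j(dy)\,\omega_j(dy').
\]
The integrand is at least $c/t^2$ when $|y-y'|\ge t/2$ and $|x-y|\le t$. Hence
\[
\xi\le\omega_j(I^c)+Ct\int_{1/2}^2|m_j|^2q_j\,dx .
\]
By \eqref{comp}, \eqref{cond} and \eqref{wegner}, the last term has mean at most $C\tau/N$. By \eqref{far} and Lemma~\ref{l:cov}(c),
\[
E\,\one_\Omega\int_{I^c}(1+y)\,\omega_j(dy)\le Cj/N\le C\tau/N .
\]
On $\Omega$ we have $G\preceq2(\hG+1)$. Whether or not $W_j$ is empty, this gives $\|u_j-\phi_j\|_G^2\le C\xi+2\int_{I^c}(1+y)\,\omega_j(dy)$, and the second assertion follows.

The length of $\mathcal C$ is of order $t$. If $W_j\ne\emptyset$, then $T\ge c|W_j|/t^2$ and $S_j\ge c/t^2$ for all $x\in\mathcal C$. Thus $|W_j|\le Ct^3\int_{1/2}^2TS_j\,dx$. By \eqref{comp}, \eqref{cond} and \eqref{wegner}, $E|W_j|\le Ct^2(\tau+\tau^2/N)\le Cw$.
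\end{proof}

The last lemma shows that errors in different directions add in squares, even when they are not small.

\begin{Lemma}\label{l:pert}
Let $\zeta_1,\zeta_2,\dots$ be independent with $E\zeta_l^4\le C$. For $j$ in a finite set $\mathcal J$, let $\|f_j''\|_\infty\le1$, $\gamma_j=Ef_j'(\zeta_j)$ and $e_j=d_j+\sum_lb_{jl}(\zeta_l-E\zeta_l)$. Here the $d_j$ are constants and $B=(b_{jl})$ satisfies $\|B\|_\op\le C$. Then
\[
\Var\sum_{j\in\mathcal J}\{f_j(\zeta_j+e_j)-f_j(\zeta_j)\}\le C\big(|d|^2+\|B\|_\HS^2+|B^\top\gamma|^2\big).
\]
\end{Lemma}

\begin{proof}
Call the sum $S(\zeta)$. Let $g=(f_j'(\zeta_j))_j$ and $\tilde g=(f_j'(\zeta_j+e_j))_j$, and extend vectors indexed by $\mathcal J$ by zeros. Then $\nabla S=B^\top g+(B^\top+I)(\tilde g-g)$. Independence and $|\tilde g_j-g_j|\le|e_j|$ give
\[
E|\nabla S|^2\le C(|B^\top\gamma|^2+\|B\|_\HS^2+E|e|^2),\qquad E|e|^2\le|d|^2+C\|B\|_\HS^2 .
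\]
Let $b_{\cdot l}$ be the $l$th column of $B$. If $\zeta_l$ changes by $u$, then $\partial_lS$ changes by at most
\[
2|e_l|+|u|(2|b_{ll}|+|b_{\cdot l}|^2)\le2|e_l|+C|u||b_{\cdot l}| .
\]
Let $\zeta_l'$ and $\zeta_l''$ be fresh independent copies of $\zeta_l$. The values of $S$ obtained by substituting them for $\zeta_l$ differ by at most
\[
|\zeta_l'-\zeta_l''|\big\{|\partial_lS(\zeta)|+2|e_l|+C(|\zeta_l|+|\zeta_l'|+|\zeta_l''|)|b_{\cdot l}|\big\}.
\]
Square, take expectations and sum over $l$. The Efron--Stein inequality gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:up}}

In Steps 1--3 we construct a good candidate and deduce that $EH^2(\hat Q)\le Cr_n^2$. Step 4 treats separated groups. Events of probability $O(r_n^2)$ may be discarded throughout.

\emph{Step 1: the density ratios.} By (R2), $|\ell_j(u)|\le Cj^{-\beta}(1+u^2)$. We have $E_0\ell_j\le0\le E_1\ell_j$ and $|e^u-1|\le|u|(1+e^u)$. Hence, by (R1),
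\begin{equation}\label{small}
|E_k\ell_j|\le E_0\ell_j^2+E_1\ell_j^2\le Cj^{-2\beta},\qquad |E_1\zeta_j|=|E_0\zeta_j(e^{\ell_j}-1)|\le Cj^{-\beta}.
\end{equation}
Thus $Q\in L^2(P_k)$, and the Kullback--Leibler divergence between $P_0$ and $P_1$ is at most $C$. By the Bretagnolle--Huber inequality, $\int\min(dP_0,dP_1)\ge c$.

Let $J$ be the largest power of two with $J^{2\nu+1+\rho}\le c_0n$, for a small constant $c_0$. By \eqref{split}, $J^{-2\nu}+J^{1+\rho}/n\le Cr_n^2$. Let $s'$ be the largest admissible smoothness not exceeding $s$. At level $p<J$, choose admissible values
\[
a_p\asymp p^{-\beta},\qquad \varepsilon_p\asymp M_p^{-s},\qquad \varepsilon_p'\asymp(p/J)^{\nu+1},
\]
with $a_p$ large enough that $\ell_j\in a_p\mathcal B_{s'}$ for $p\le j<2p$. For these $j$, let $f_j\in a_p\cN(s',\varepsilon_p)$ be a nonrandom approximant of $\ell_j$. Since $s-s'\le1/\log n$, \eqref{entropy} gives $\log|\cN(s',\varepsilon_p)|\le CM_p$. Also $a_p^2\varepsilon_p^2\le CM_p/n$. By independence and (R1),
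\begin{equation}\label{approx1}
\Var_k\Big\{Q-\sum_{j<J}f_j(\zeta_j)\Big\}\le Cn^{-1}\sum_ppM_p+CJ^{-2\nu}\le Cr_n^2 .
\end{equation}

\emph{Step 2: the directions.} For $p\le j<2p$, apply Lemma~\ref{l:loc} with $t=p^{\rho-1}/16$. Then $w\le Cp^\rho$ and $\tau\le Cp^{2-\rho}$. Because $\rho\ge1/2-\nu$, we have $2-\rho\le2\nu+1+\rho$, so the lemma applies when $c_0$ is small.

Let $\Omega'$ be the part of $\Omega$ on which $\hat d(\lambda_{2p})\le Cp$ for all levels $p<J$. By Lemma~\ref{l:cov}, $P(\Omega'^c)\le C\log n/n$. The windows of level $p$ contain only eigenvalues of size at least $\lambda_{2p}/2$. On $\Omega'$ they therefore lie in $\{1,\dots,D\}$ with $D\le Cp$.

Group the indices $j$ with $W_j\ne\emptyset$ according to their set $\mathcal C_i$. This produces windows covering no index more than three times. For each group, form the matrix $A^*$ with entries $(\hlam_l/\lambda_j)^{1/2}\ip{\phi_j}{\hphi_l}$. Its norm is at most $\sqrt2$, because $\hlam_l\le2\lambda_j$ for all its entries. Inserted in \eqref{block}, it gives the directions $u_j/\lambda_j^{1/2}$. Round each $A^*$ to the $\varepsilon_p'$-net and call the resulting directions $\psi_j$. With the functions $f_j$, this defines a block $F_p$. If $W_j=\emptyset$, set $\psi_j=0$; the omitted term $f_j(0)$ is constant and does not affect variances.

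If the matrices in \eqref{block} have norms at most $A$, then the triple covering and Lemma~\ref{l:cov}(a) give
\begin{equation}\label{frame}
\Big\|\sum_jy_j\psi_j\Big\|_G^2\le12A^2|y|^2\quad\text{for all }y,\text{ on }\Omega' .
\end{equation}
Write
\[
\ip{X-\hat\mu}{\psi_j}=\zeta_j+\ip{\mu-\hat\mu}{\psi_j}+\sum_lb_{jl}\zeta_l,\qquad b_{jl}=\lambda_l^{1/2}\ip{\psi_j}{\phi_l}-\one\{j=l\}.
\]
Decompose $B=B_1+B_2$, where $B_1$ has entries $(\lambda_l/\lambda_j)^{1/2}\ip{u_j-\phi_j}{\phi_l}$ and $B_2$ is due to rounding. By \eqref{frame}, $\|B\|_\op\le C$ and $\|B_2\|_\op\le C\varepsilon_p'$ on $\Omega'$.

We apply Lemma~\ref{l:pert} under $P_k$, given $\cD_1$, to the functions $f_j/a_p$. The vector $\gamma$ is nonrandom with bounded entries. Hence $\|B_2\|_\HS^2+|B_2^\top\gamma|^2\le Cp\varepsilon_p'^2$. Lemma~\ref{l:loc} gives $E\one_{\Omega'}\|B_1\|_\HS^2\le Cp^{3-\rho}/n$.

To bound $B_1^\top\gamma$ we use symmetry. Multiplying the $l$th score of every $Z_i$ by a sign $\epsilon_l$ preserves the law of $\hG$. It leaves $\Omega'$ and all $W_j$ unchanged, and it multiplies $(B_1)_{jl}$ by $\epsilon_j\epsilon_l$. Therefore $E\one_{\Omega'}(B_1)_{jl}(B_1)_{j'l}=0$ for $j\ne j'$, and
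\[
E\one_{\Omega'}|B_1^\top\gamma|^2\le CE\one_{\Omega'}\|B_1\|_\HS^2 .
\]

Finally, $d_j=\ip{\mu-\hat\mu}{\psi_j}+\sum_lb_{jl}E_k\zeta_l$. Since $\hat\mu$ is independent of $\hG$, \eqref{frame} shows that the first parts contribute at most $Cp/n$ to $E\one_{\Omega'}|d|^2$. By \eqref{small}, the second parts contribute at most $CE\one_{\Omega'}\|B\|_\HS^2$. Altogether,
\[
E\one_{\Omega'}\Var_k\Big\{F_p-\sum_{p\le j<2p}f_j(\zeta_j)\Big\}\le Cp^{-2\beta}\Big(\frac{p^{3-\rho}}n+p\varepsilon_p'^2\Big)\le C\Big\{\frac{p^{1+\rho}}n+J^{-2\nu}\Big(\frac pJ\Big)^2\Big\},
\]
where the last step again uses $\rho\ge1/2-\nu$. The square roots of these bounds are geometrically summable over levels. With $\Delta^\circ=Q-\sum_pF_p$, Minkowski's inequality and \eqref{approx1} give $E\one_{\Omega'}\Var_k\Delta^\circ\le Cr_n^2$.

\emph{Step 3: intercept and complexity.} Let $F_0$ be the point of $n^{-1}\mathbb Z$ nearest to $E_0\Delta^\circ$. The quadratic growth of the $f_j$ and \eqref{frame} give $E\one_{\Omega'}|F_0|\le CJ$. So $|F_0|\le n$ on $\Omega'$, except with probability $CJ/n\le Cr_n^2$. Moreover,
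\[
(E_1\Delta^\circ-E_0\Delta^\circ)^2\int\min(dP_0,dP_1)\le2\Var_0\Delta^\circ+2\Var_1\Delta^\circ .
\]
By \eqref{basic}, $F=F_0+\sum_pF_p$ therefore satisfies $E\one_{\Omega'}\KL(F)\le Cr_n^2$. By Lemma~\ref{l:loc},
\[
E\one_{\Omega'}\Gamma(F)\le C\sum_p\big[p^{1+\rho}\{1+\log(J/p)\}+pM_p\big]\le Cnr_n^2 .
\]
Lemma~\ref{l:sel} now gives $EH^2(\hat Q)\le Cr_n^2$, and \eqref{basic} gives $E\,\cE(\hat Q)\le Cr_n$.

\emph{Step 4: separated groups.} Let $\delta>0$. We show that, on $\Omega$, every candidate satisfies
\begin{equation}\label{fast}
\cE(F)\le C\{H^2(F)+\varrho^2\}/\delta,
\end{equation}
where $\varrho$ does not depend on $F$ and $E\varrho^2\le C(\log n)^5/n\le Cr_n^2$. This will complete the proof.

Let $U_1$ and $U_2$ be the vectors of the scores $\zeta_j$ indexed by $I_1$ and $I_2$, and let $U_3$ collect the others. Write $Q=\log(\pi_1/\pi_0)+V_1+V_2+V_3$ accordingly. We first show that $F$ has almost no interaction between $U_1$ and $U_2$.

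Consider a block of level $p$ and let $D_p=\lfloor p\log n\rfloor\le j_*$. For a direction $\psi$, put $L_m(\psi)^2=\sum_{i\in I_m}\lambda_i\ip\psi{\phi_i}^2$. Summing over the directions that belong to any subfamily of the windows, we have
\begin{equation}\label{load}
\sum_\psi L_m(\psi)^2\le12\sum_{i\in I_m}\sum_l\frac{\lambda_i}{\hlam_l}\ip{\hphi_l}{\phi_i}^2,
\end{equation}
where $l$ runs over the union of those windows. By Lemma~\ref{l:cov}(a), each inner sum is at most $4$.

The eigenvalues in a window differ by a factor of at most $3/2$. By (S), each window therefore has an $m\in\{1,2\}$ such that $|\hlam_l-\lambda_i|\ge\lambda_i/10$ for all its indices $l$ and all $i\in I_m$. Now $(\hlam_l-\lambda_i)\ip{\hphi_l}{\phi_i}=\ip{\hphi_l}{(\hG-G)\phi_i}$ and $\hlam_l\ge\lambda_{D_p}/4$. For the subfamily associated with $m$, the inner sum in \eqref{load} is thus at most $C\|\Xi_{D_p}\phi_i\|^2/\lambda_i$. By Cauchy--Schwarz,
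\[
\sum_\psi L_1(\psi)L_2(\psi)\le C\sum_{i\le L}\|\Xi_{D_p}\phi_i\|/\lambda_i^{1/2}.
\]
The functions in the block have second derivatives bounded by $p^{-1/2}\log n$. Suppressing the argument $U_3$, we conclude that
\begin{equation}\label{mixed}
|F(u_1,u_2)-F(u_1,u_2')-F(u_1',u_2)+F(u_1',u_2')|\le\varrho|u_1-u_1'||u_2-u_2'|,
\end{equation}
where
\[
\varrho=C\log n\sum_{p<n/\log^2n}p^{-1/2}\sum_{i\le L}\|\Xi_{D_p}\phi_i\|/\lambda_i^{1/2}.
\]
Lemma~\ref{l:cov}(c) gives the stated bound on $E\varrho^2$. Since $Q$ is additive, \eqref{mixed} also holds for $\Delta=F-Q$.

The squared Hellinger distance between Bernoulli laws with log odds $Q$ and $Q+\Delta$ is at least $c\eta(1-\eta)(1\wedge\Delta^2)$. As $(1-\eta)\,dP=\pi_0\,dP_0$, it follows that
\begin{equation}\label{hell}
H^2(F)\ge cE_0\{(1\wedge e^{V_1+V_2+V_3})(1\wedge\Delta^2)\}.
\end{equation}
A sign error at a point with $|Q|>1$ makes that Hellinger distance at least a constant. Hence
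\begin{equation}\label{near}
\cE(F)\le CH^2(F)+CE_0\big[|Q|\one\{|Q|\le1\wedge|\Delta|\}\big].
\end{equation}

Let $U_1'$ and $U_2'$ be independent copies of $U_1$ and $U_2$ under $P_0$, each conditioned to lie in a ball of constant radius and probability at least $1/2$. The corresponding $V_1'$ and $V_2'$ are bounded. By \eqref{mixed}, $|\Delta|\le R_1+\dots+R_5$, where
\begin{gather*}
R_1=|\Delta(U_1,U_2')|,\qquad R_2=|\Delta(U_1',U_2)|,\qquad R_3=|\Delta(U_1',U_2')|,\\
R_4=C\varrho(1+|U_1|^2),\qquad R_5=C\varrho(1+|U_2|^2).
\end{gather*}
Each $R_i$ is free of $U_1$ or of $U_2$. The last expectation in \eqref{near} is at most $\sum_iE_0[|Q|\one\{|Q|\le1\wedge5R_i\}]$.

The density of $V_m$ under $P_1$ is $e^v$ times its density under $P_0$. By (S), the latter is therefore at most $\delta^{-1}(1\wedge e^{-v})$. If $R$ is free of $U_2$, integration over $U_2$ gives
\[
E_0\big[|Q|\one\{|Q|\le1\wedge5R\}\big]\le C\delta^{-1}E_0\{(1\wedge e^{V_1+V_3})(1\wedge R^2)\}.
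\]
The same holds with the indices $1$ and $2$ exchanged. For $R_4$ and $R_5$ the bound is at most $C\varrho^2/\delta$. For $R_1$, the weight is at most $C(1\wedge e^{V_1+V_2'+V_3})$, and the law of $U_2'$ is at most twice that of $U_2$. So \eqref{hell} gives the bound $CH^2(F)/\delta$, and $R_2$ is treated symmetrically. For $R_3$, integrating also over $U_1$ and using $E_0e^{V_1}=1$ reduces the weight to at most $1\wedge e^{V_3}\le C(1\wedge e^{V_1'+V_2'+V_3})$, and \eqref{hell} applies again. This proves \eqref{fast}. \qed

\subsection{Proof of Theorem \ref{t:low}}

Fix an orthonormal basis $\{\varphi_j\}$ and a sequence $\epsilon=\epsilon_n\to0$, and put $\tau=\max(\delta,\epsilon)$. In both constructions below, $\pi_0=\pi_1=1/2$ and $P_0$ is centered Gaussian. For $j=1,2$ we take $\phi_j=\varphi_j$, $\lambda_j=j^{-2}$ and $\zeta_j\sim N(\tau,1)$ under $P_1$. Then (S) holds with $I_m=\{m\}$. The log likelihood ratio $V$ of these two scores is $N(-\tau^2,2\tau^2)$ under $P_0$.

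The rest of the curve, $X'$, is independent of these scores within each group. Its laws $P'_{k\theta}$ depend on a parameter $\theta$ in a finite set $\Theta$, and have log likelihood ratio $\Lambda_\theta$.

\begin{Lemma}\label{l:fano}
Suppose that there is a law $\mathsf R$ such that, for all $k$ and all $\theta\ne\theta'$,
\[
\KL(P'_{k\theta}\,\|\,\mathsf R)\le C_1\epsilon^2,\qquad \|\Lambda_\theta\|_{L^4(\mathsf R)}\le C\epsilon,\qquad \|\Lambda_\theta-\Lambda_{\theta'}\|_{L^2(\mathsf R)}\ge c\epsilon .
\]
Suppose also that $\log|\Theta|\ge\max(4C_1n\epsilon^2,\log16)$. Then, for large $n$, every classifier satisfies $\max_\theta E_\theta\cE_\theta(\hat{\mathsf C})\ge c'\min(\epsilon,\epsilon^2/\delta)$.
\end{Lemma}

\begin{proof}
Fix $\theta\ne\theta'$. By the Paley--Zygmund and Markov inequalities, after changing the constants, the event
\[
|\Lambda_\theta-\Lambda_{\theta'}|\ge c\epsilon,\qquad |\Lambda_\theta|+|\Lambda_{\theta'}|\le C\epsilon
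\]
has $\mathsf R$-probability at least $c$. By Pinsker's inequality, it has measure at least $c/2$ under $\min(P'_{0\theta},P'_{0\theta'})$ for large $n$.

Given $X'$ in this event, $-V$ falls in the middle third of the interval between $\Lambda_\theta$ and $\Lambda_{\theta'}$ with probability at least $c\epsilon/\tau$. The two Bayes rules then disagree, and both log odds exceed $c\epsilon$ in absolute value. Since $|2\eta-1|\,dP=\frac12|e^Q-1|\,dP_0$, every classifier satisfies $\cE_\theta(\mathsf C)+\cE_{\theta'}(\mathsf C)\ge c\epsilon^2/\tau$.

So $\cE_\theta(\hat{\mathsf C})\ge c\epsilon^2/(2\tau)$ whenever the estimator $\arg\min_{\theta'}\cE_{\theta'}(\hat{\mathsf C})$ differs from $\theta$. Apply Fano's inequality, with the reference law in which $X'\sim\mathsf R$ in both groups. The error has probability at least $1-(nC_1\epsilon^2+\log2)/\log|\Theta|\ge1/2$ for some $\theta$.
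\end{proof}

By \eqref{split}, it suffices to apply the lemma with $\epsilon\asymp\bar r_n$ and, if $\rho>0$, with $\epsilon^2\asymp n^{-2\nu/(2\nu+1+\rho)}$. Let $\chi\ne0$ be a smooth function with compact support in $(0,1)$.

\emph{First construction: unknown density ratios.} Take $\phi_j=\varphi_j$ and $\lambda_j=j^{-2}$, and let $\mathsf R$ be the law of $X'$ under $P_0$. For $j\ge3$ with $m_j=\lfloor M_j\rfloor\ge1$, put $g_{j1}=g_{j0}(1+h_{j\theta})$, where
\[
h_{j\theta}(u)=a(m_j/n)^{1/2}\sum_{i=0}^{m_j-1}\theta_{ji}\{\chi(m_ju-i)-\chi(-m_ju-i)\},\qquad \theta_{ji}=\pm1,
\]
and $a$ is a small constant. For the remaining $j\ge3$, put $g_{j1}=g_{j0}$. The functions $h_{j\theta}$ are odd, so $g_{j1}$ is a density. Their H\"older norms of order $s$ are at most $Cam_j^{s+1/2}n^{-1/2}\le Caj^{-\beta}$. Hence all these distributions lie in $\mathcal P_\delta$ when $L\ge L_0$.

Let $M=\sum_jm_j\asymp n\bar r_n^2$ and $\epsilon^2=a^2M/n$. The divergence condition holds with $C_1$ depending only on $\chi$. Uniformly, $\Lambda_\theta=\sum_jh_{j\theta}(\zeta_j)+O(\epsilon^2)$. The summands are independent and centered under $\mathsf R$, and $\sum_j\|h_{j\theta}\|_\infty^2\le C\epsilon^2$. This gives the $L^4$ bound. By the Varshamov--Gilbert lemma, there is a set $\Theta$ of at least $2^{M/8}$ sign vectors at mutual Hamming distance at least $M/8$. Each differing sign contributes at least $ca^2/n$ to the squared $L^2$ distance between the sums, which gives the separation. For small $a$ the condition on $|\Theta|$ holds, and Lemma~\ref{l:fano} applies with $\epsilon\asymp\bar r_n$.

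\emph{Second construction: unknown eigenfunctions.} Let $\rho>0$. Random rotations also underlie the lower bounds of Wahl (2022) for principal components. For a large constant $C_0$, put
\[
J_1=(C_0n)^{1/(2\beta+\rho)},\qquad w=2\lceil J_1^\rho/2\rceil,\qquad J=w\lceil J_1/w\rceil,\qquad \epsilon=J^{-\nu}.
\]
For large $n$, $J_1\le J\le3J_1$ and $w\le2J^\rho$. Divide $\{J+1,\dots,2J\}$ into consecutive clusters of $w$ indices. For $j$ in a cluster with first index $i$, let $\bar\lambda_j=i^{-2}$. If $\rho=\kappa$, take $\lambda_j=\bar\lambda_j$ on the clusters and $\lambda_j=j^{-2}$ elsewhere. Otherwise $\rho=1-\beta$, and we take $\lambda_j=j^{-2}$ throughout. In both cases (R3) holds for $L\ge L_0$, and $|\lambda_j/\bar\lambda_j-1|\le4J^{-\beta}$ on the clusters.

The parameter $\theta$ consists of one orthogonal $w\times w$ matrix per cluster. It rotates the $\varphi_j$ of that cluster into the eigenfunctions $\phi_j$. Outside the clusters, $\phi_j=\varphi_j$. Call the first $w/2$ indices of each cluster \emph{active}. For active $j$ put $g_{j1}=g_{j0}(1+J^{-\beta}h)$, where $h$ is $\chi'''$ divided by the standard normal density. For all other $j\ge3$ put $g_{j1}=g_{j0}$. The function $h$ is smooth, has compact support, and is orthogonal to $1$, $u$ and $u^2$ under $N(0,1)$. So these distributions lie in $\mathcal P_\delta$, and the two groups have the same covariance operator.

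Let $\mathsf R$ be the Gaussian law obtained from $P'_{0\theta}$ by replacing $\lambda_j$ with $\bar\lambda_j$ on the clusters. It does not depend on $\theta$. All three laws are products in the basis $\{\phi_j\}$, and each of the $J$ cluster coordinates contributes $O(J^{-2\beta})$ to $\KL(P'_{0\theta}\|\mathsf R)$ and to $\KL(P'_{1\theta}\|P'_{0\theta})$. The divergence $\KL(P'_{1\theta}\|\mathsf R)$ is the sum of these two, because the first two moments agree in the two groups. The divergence condition therefore holds with $C_1$ independent of $C_0$.

Under $\mathsf R$, the cluster variables $\gamma_j=\ip{X'}{\phi_j}/\bar\lambda_j^{1/2}$ are independent $N(0,1)$. Since $h$ is smooth with compact support, we have uniformly
\[
\Lambda_\theta=J^{-\beta}\sum_{j\text{ active}}h(\gamma_j)+O(\epsilon^2).
\]
This gives the $L^4$ bound.

For a second parameter $\theta'$, with eigenfunctions $\phi_l'$ and variables $\gamma_l'$, let $c_{jl}=\ip{\phi_j}{\phi_l'}$. The Hermite expansion of $h$ starts at degree three, so $|Eh(\gamma_j)h(\gamma_l')|\le|c_{jl}|^3Eh(\gamma_j)^2$. Also $\sum_l|c_{jl}|^3\le\max_l|c_{jl}|$. Call an active $j$ \emph{close} if this maximum exceeds $1/2$. If at most $J/4$ of the $J/2$ active indices are close, then the two sums over active indices have correlation at most $3/4$. In that case $\|\Lambda_\theta-\Lambda_{\theta'}\|_{L^2(\mathsf R)}\ge c\epsilon$.

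Fix $\theta'$, draw $\theta$ from Haar measure, and reveal the active $\phi_j$ one at a time. Given its predecessors, $\phi_j$ is uniform on the unit sphere of a space of dimension $d\ge w/2$. The spherical cap bound $P(\ip{\phi_j}v\ge u)\le e^{-du^2/2}$ for $\|v\|\le1$ (Ball, 1997) shows that $j$ is close with conditional probability at most $2we^{-w/16}\le e^{-w/20}$. Here we use that $w\to\infty$. Thus more than $J/4$ indices are close with probability at most $2^{J/2}e^{-Jw/80}\le e^{-Jw/100}$.

By a union bound over pairs of independent draws, there is a pairwise separated set $\Theta$ with $\lfloor e^{Jw/200}\rfloor$ elements. Since $Jw\ge C_0nJ^{1-2\beta}=C_0n\epsilon^2$, the condition on $|\Theta|$ holds for large $C_0$. Lemma~\ref{l:fano} applies with $\epsilon^2\asymp n^{-2\nu/(2\nu+1+\rho)}$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

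Ball, K. (1997). An elementary introduction to modern convex geometry. In \emph{Flavors of Geometry}, 1--58. Cambridge University Press.

Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37, 1034--1054.

Berrendero, J. R., Cuevas, A. and Torrecilla, J. L. (2018). On the use of reproducing kernel Hilbert spaces in functional classification. \emph{J. Amer. Statist. Assoc.} 113, 1210--1218.

Biau, G., Bunea, F. and Wegkamp, M. H. (2005). Functional classification in Hilbert spaces. \emph{IEEE Trans. Inform. Theory} 51, 2163--2172.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Dai, X., M\"uller, H.-G. and Yao, F. (2017). Optimal Bayes classifiers for functional data and density ratios. \emph{Biometrika} 104, 545--560. Theorem and condition numbers refer to the May 2016 preprint, arXiv:1605.03707.

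Delaigle, A. and Hall, P. (2012). Achieving near perfect classification for functional data. \emph{J. R. Stat. Soc. B} 74, 267--286.

Gadat, S., Gerchinovitz, S. and Marteau, C. (2020). Optimal functional supervised classification with separation condition. \emph{Bernoulli} 26, 1797--1831.

Hall, P. and Horowitz, J. L. (2007). Methodology and convergence rates for functional linear regression. \emph{Ann. Statist.} 35, 70--91.

Huang, W. and Ruppert, D. (2023). Copula-based functional Bayes classification with principal components and partial least squares. \emph{Statist. Sinica} 33. arXiv:1906.00538.

Jirak, M. and Wahl, M. (2020). Perturbation bounds for eigenspaces under a relative gap condition. \emph{Proc. Amer. Math. Soc.} 148, 479--494.

Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Ann. of Math.} 49, 214--224.

Kolmogorov, A. N. and Tikhomirov, V. M. (1961). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces. \emph{Amer. Math. Soc. Transl. (2)} 17, 277--364.

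Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.} 2015, 12991--13008.

Loukas, A. (2017). How close are the eigenvectors and eigenvalues of the sample and actual covariance matrices? arXiv:1702.05443.

Meister, A. (2016). Optimal classification and nonparametric regression for functional data. \emph{Bernoulli} 22, 1729--1744.

Silverstein, J. W. and Bai, Z. D. (1995). On the empirical distribution of eigenvalues of a class of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 175--192.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

van der Vaart, A. (1994). Bracketing smooth functions. \emph{Stochastic Process. Appl.} 52, 93--105.

Wahl, M. (2022). Lower bounds for invariant statistical models with applications to principal component analysis. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 1565--1589.

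Wang, S., Shang, Z., Cao, G. and Liu, J. S. (2021). Optimal classification for functional data. arXiv:2103.00569.

Wang, S., Cao, G. and Shang, Z. (2022). Deep neural network classifier for multi-dimensional functional data. arXiv:2205.08592.

Wang, S., Tian, Y. and Cao, G. (2026). Minimax-optimal transformer classification for functional data with a dense-sparse phase transition. arXiv:2612.09337.

Yan, S. and Yao, F. (2026). Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.
}

\end{document}
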